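\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Coefficients of inverse theta functions]{A convexity proof of the asymptotic formulas for coefficients of inverse theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the complete asymptotic expansion, due to Bringmann and Manschot, of the coefficients of inverse theta functions. The generating function is compared with one elementary function on the whole circle of integration. The difference has a majorant which is convex in $\re(1/z)$, where $q=e^{-z}$, so it suffices to evaluate this majorant at two points. The proof uses no major and minor arcs, no Euler--Maclaurin summation, and no asymptotic formula for partition numbers.
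\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The reciprocal of the Jacobi theta function, multiplied by a power of Dedekind's $\eta$-function, generates the crank statistics of partitions \cite{AG,Ga} and the Betti numbers of Hilbert schemes of points on surfaces \cite{Go}. Its Fourier coefficients in the elliptic variable involve false theta functions, so the classical formulas for coefficients of modular forms do not apply to them. Bringmann and Manschot \cite{BM} nevertheless obtained an asymptotic expansion to all orders. The purpose of this note is to prove their theorem by a simpler argument.

\subsection{Statement of results}
Write $(a)_\infty:=\prod_{j\geq0}(1-aq^j)$ and
\[
P(q):=\frac1{(q)_\infty},\qquad
C(\zeta):=\frac{(q)_\infty^2}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}.
\]
For $k\in\N$, define the numbers $a_{m,k}(n)$ by
\begin{equation}\label{eq:def}
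P(q)^k\,C(\zeta)=:\sum_{n\geq0}\sum_{m\in\Z}a_{m,k}(n)\zeta^mq^n,
\qquad |q|<|\zeta|<|q|^{-1}.
\end{equation}
The left-hand side is the product form of the function
$iq^{k/24}(\zeta^{1/2}-\zeta^{-1/2})\,\eta^{3-k}/\theta_1$ studied in \cite{BM}. We also require the false theta function
\[
\vartheta_m(q):=\left(1+q^{|m|}\right)\sum_{j\geq0}(-1)^jq^{\frac{j(j+1)}2+j|m|}-1
\]
and the coefficients $d_{m,k}(\ell)$ of the asymptotic expansion
\begin{equation}\label{eq:d}
H(z):=e^{-\frac{kz}{24}}\,\vartheta_m\left(e^{-z}\right)\sim\sum_{\ell\geq1}d_{m,k}(\ell)z^\ell
\qquad(z\to0^+).
\end{equation}
The existence of this expansion is part of Lemma \ref{lem:theta} below. The main result of \cite{BM} is the following, where $I_\nu$ is the modified Bessel function of the first kind.

\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{thm:main}
Fix $m\in\Z$ and $k,N\in\N$. Then, as $n\to\infty$,
\begin{align*}
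a_{m,k}(n)&=(2\pi)^{-\frac k2}\sum_{\ell=1}^N d_{m,k}(\ell)\,n^{-\frac{2+2\ell+k}4}
\left(\pi\sqrt{\frac k6}\right)^{1+\ell+\frac k2}
I_{-1-\ell-\frac k2}\left(\pi\sqrt{\frac{2kn}3}\right)\\
&\quad+O\left(n^{-1-\frac N2-\frac k4}e^{\pi\sqrt{\frac{2kn}3}}\right).
\end{align*}
\end{theorem}

Beyond Cauchy's formula and the Gaussian integral, we quote three textbook facts, all of which are also used in \cite{BM}. Powers are always taken with the principal branch. The first fact is the transformation law of $\eta$ \cite[Theorem 3.1]{Ap},
\begin{equation}\label{eq:eta}
P\left(e^{-z}\right)=\sqrt{\frac z{2\pi}}\;e^{\frac{\pi^2}{6z}-\frac z{24}}\,P\left(e^{-\frac{4\pi^2}z}\right)
\qquad(\re(z)>0).
\end{equation}
The other two hold for fixed $\nu\in\R$ \cite[\S\S6.22, 7.23]{Wa}:
\begin{align}
I_\nu\left(2\sqrt X\right)&=\frac{X^{\frac\nu2}}{2\pi i}\int_{-\infty}^{(0+)}w^{-\nu-1}e^{w+\frac Xw}\,dw
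&&(X>0),\label{eq:loop}\\
I_\nu(x)&=O\left(e^x\right)&&(x\geq1).\label{eq:Ibound}
\end{align}
The path in \eqref{eq:loop} starts and ends at $-\infty$ and winds counterclockwise around the cut $(-\infty,0]$.

\subsection{Motivation: Earlier proofs and the role of convexity}

The proof in \cite{BM} follows Wright \cite{Wr}. It expands $\vartheta_m$ in a sector by Euler--Maclaurin summation, cuts the circle into a major and a minor arc, isolates the polar part of $\eta^{-k}$, and estimates three error integrals before reaching the Bessel functions. Ngo and Rhoades \cite{NR} turned Wright's method into a general proposition, whose hypotheses again have to be verified on each of the two arcs. Bringmann and Dousse \cite{BD} also work with two arcs, and obtain the leading term for growing $m$.

A second approach writes $a_{m,k}(n)$ as an alternating sum of the coefficients $p_k(n)$ of $P(q)^k$. Liu and Zhou \cite{LZ} carry this out starting from the expansion of $p_k(n)$ due to Rademacher and Zuckerman \cite{RZ}, which itself comes from the Circle Method. They then expand shifts of $p_k$ and estimate false theta functions by Euler's transformation. For $k=1$, the recent explicit estimates of Mao and Shi \cite{MS} likewise start from Rademacher's approximation of $p_1(n)$. The papers \cite{BD,LZ,MS} allow $m$ to vary with $n$. That question lies outside Theorem \ref{thm:main}, and we do not treat it.

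Our starting point is that a single real parameter controls every error. Put $q=e^{-z}$ and $u=\re(1/z)$. On a circle $|q|=e^{-t}$, the Taylor remainder of $\vartheta_m$ and the remainder in \eqref{eq:eta} together contribute at most a constant times
\[
t^{-2}\exp\left(\frac{\pi^2k}6u+\frac k{24u}-L\log u\right),
\]
where $L$ is the order of the expansion. This is a convex function of $u$, so it is largest at $q=e^{-t}$ or at $q=-e^{-t}$. Comparing these two values replaces the dissection of the circle. Since $L$ is arbitrary, lost powers of $t$ do no harm, and crude bounds suffice throughout.

We have not seen this use of convexity elsewhere, but the other ingredients have precedents. Comparing $P(q)$ with one elementary function around the whole circle is the plan of Newman's proof \cite{Ne} of the leading asymptotics of $p_1(n)$. Proposition \ref{prop:coeff} is classical \cite{AG,Ga}, and the recursion in its proof is an analytic form of Dyson's symmetry argument for the crank \cite{Dy}. Integral representations of partial theta series like \eqref{eq:gauss} are familiar from Borel summation \cite{HLSS}. Lemma \ref{lem:eta} is a variant of the standard inequality $\log P(e^{-v})\leq\pi^2/(6v)$ for $v>0$.

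In Section \ref{sec:false} we identify the generating function of $a_{m,k}(n)$ and expand $\vartheta_m$. Section \ref{sec:convex} contains the convexity argument and the proof of Theorem \ref{thm:main}.

\section{Expansion of the false theta functions}\label{sec:false}

Since $C(\zeta)=C(\zeta^{-1})$ and $\vartheta_m=\vartheta_{-m}$, we take $m\geq0$ from now on. The link between $a_{m,k}(n)$ and $\vartheta_m$ can be read off from the product defining $C$.

\begin{proposition}\label{prop:coeff}
For $0<|q|<1$, we have
\[
F(q):=\sum_{n\geq0}a_{m,k}(n)q^n=P(q)^k\,\vartheta_m(q).
\]
\end{proposition}

\begin{proof}
Write $C(\zeta)=\sum_{r\in\Z}c_r\zeta^r$ for $|q|<|\zeta|<|q|^{-1}$. By \eqref{eq:def}, we must show that $c_m=\vartheta_m(q)$. The series $\sum_r c_r$ converges absolutely to $C(1)=1$. By the product formula, the function
\[
G(\zeta):=\frac{C(\zeta)}{1-\zeta}\qquad\text{satisfies}\qquad G(q\zeta)=\frac{C(\zeta)}{1-\zeta^{-1}}.
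\]
Let $\sum_j g_j\zeta^j$ be the Laurent series of $G$ in $|q|<|\zeta|<1$. Expanding the first equation in this annulus, and the second in $1<|\zeta|<|q|^{-1}$, gives
\[
g_j=\sum_{r\leq j}c_r,\qquad q^jg_j=\sum_{r\geq j}c_r .
\]
Hence $c_m=(1+q^m)g_m-1$ and $g_j=1-q^{j+1}g_{j+1}$. As the $g_j$ are bounded, iterating the last relation yields $g_m=\sum_{j\geq0}(-1)^jq^{j(j+1)/2+jm}$, as required.
\end{proof}

For the rest of the paper, we let
\begin{equation}\label{eq:region}
z=t+iy,\qquad 0<t\leq1,\qquad |y|\leq\pi,\qquad u:=\re\left(\frac1z\right)=\frac t{|z|^2}.
\end{equation}
In this region
\begin{equation}\label{eq:easy}
|z|\leq4,\qquad \frac t4\leq|z|u\leq1 .
\end{equation}
We fix $L\in\N$. The constants implied by $O$ and $\ll$ depend only on $m$, $k$, and $L$.

\begin{lemma}\label{lem:theta}
The expansion \eqref{eq:d} exists. With $D(z):=\sum_{1\leq\ell<L}d_{m,k}(\ell)z^\ell$, we have throughout \eqref{eq:region}
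\[
H(z)=D(z)+O\left(t^{-2}u^{-L}\right).
\]
\end{lemma}

\begin{proof}
Consider the Gaussian average
\[
\langle f\rangle:=\frac1{\sqrt{2\pi z}}\int_\R f(x)e^{-\frac{x^2}{2z}}\,dx .
\]
For integers $j,r\geq0$, and with $(-1)!!:=1$, we have
\[
\left\langle e^{ijx}\right\rangle=e^{-\frac{j^2z}2},\qquad
\left\langle x^{2r}\right\rangle=(2r-1)!!\,z^r,\qquad
\left\langle x^{2r+1}\right\rangle=0 .
\]
These formulas are standard for $z>0$ and extend analytically to $\re(z)>0$. Averaging a geometric series term by term, we obtain
\begin{equation}\label{eq:gauss}
H(z)=\langle\Phi(x,z)\rangle,\qquad
\Phi(x,z):=e^{-\frac{kz}{24}}\left(\frac{1+e^{-mz}}{1+e^{ix-\left(m+\frac12\right)z}}-1\right).
\end{equation}
For real $x$ the denominator has modulus at least $1-e^{-t/2}$, so $\Phi(x,z)\ll t^{-1}$. Moreover, $\Phi$ is holomorphic near $(0,0)$, with a Taylor series $\sum_{r,s\geq0}\phi_{r,s}x^rz^s$ in which $\phi_{0,0}=0$.

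Choose $\delta>0$ with $\sum_{r,s}|\phi_{r,s}|\delta^{r/2+s}<\infty$, and put $\rho:=\max(x^2,|z|)$, so that $|x^rz^s|\leq\rho^{r/2+s}$. Then, for all real $x$,
\begin{equation}\label{eq:taylor}
\Phi(x,z)=\sum_{\frac r2+s<L}\phi_{r,s}x^rz^s+O\left(t^{-1}\rho^L\right).
\end{equation}
Indeed, if $\rho\leq\delta$, the tail of the Taylor series is $O(\rho^L)$. If $\rho>\delta$, then $\Phi$ and each term of the finite sum are separately $O(t^{-1}\rho^L)$.

We now average \eqref{eq:taylor}. The finite sum becomes $\sum_{1\leq\ell<L}d(\ell)z^\ell$, where
\[
d(\ell):=\sum_{r+s=\ell}(2r-1)!!\,\phi_{2r,s}.
\]
Since $|e^{-x^2/(2z)}|=e^{-ux^2/2}$, the error contributes, by \eqref{eq:easy},
\[
\ll\frac1{t\sqrt{|z|}}\int_\R\left(x^{2L}+|z|^L\right)e^{-\frac{ux^2}2}dx
\ll\frac{u^{-L}+|z|^L}{t\sqrt{|z|u}}\ll t^{-2}u^{-L}.
\]
For real $z$ this bound is $z^{L-2}$. As $L$ is arbitrary and $d(\ell)$ does not depend on it, \eqref{eq:d} holds with $d_{m,k}(\ell)=d(\ell)$, and the lemma follows.
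\end{proof}

\begin{remark}
We have $\Phi(x,0)=-i\tan(x/2)$ and $\Phi(0,z)=z/4+O(z^2)$. Thus $d_{m,k}(1)=\phi_{2,0}+\phi_{0,1}=1/4$, in agreement with \cite{BM}.
\end{remark}

\section{Use of convexity}\label{sec:convex}

In this section we write
\[
A:=\frac{\pi^2k}6,\qquad q_1:=e^{-\frac{4\pi^2}z}.
\]

\subsection{The estimate on the whole circle}
The last factor in \eqref{eq:eta} can also be bounded in terms of $u$ alone.

\begin{lemma}\label{lem:eta}
Throughout \eqref{eq:region}, we have
\[
P(q_1)^k=1+O\left(u^{-L}e^{\frac k{24u}}\right).
\]
\end{lemma}

\begin{proof}
Expanding the logarithm of the product gives $P(q_1)=e^\lambda$ with $\lambda:=\sum_{j\geq1}\frac{q_1^j}{j(1-q_1^j)}$. Now $|q_1|=e^{-4\pi^2u}$, and $e^v-1\geq v^r/r!$ for $v>0$ and $r\in\N$. Therefore
\[
|\lambda|\leq\sum_{j\geq1}\frac1{j\left(e^{4\pi^2ju}-1\right)}
\leq\frac{r!}{(4\pi^2u)^r}\sum_{j\geq1}\frac1{j^{r+1}} .
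\]
The choice $r=1$ gives $|\lambda|\leq1/(24u)$, and the choice $r=L$ gives $\lambda\ll u^{-L}$. The claim follows from $|e^{k\lambda}-1|\leq k|\lambda|e^{k|\lambda|}$.
\end{proof}

\begin{proposition}\label{prop:uniform}
Throughout \eqref{eq:region}, we have
\[
F\left(e^{-z}\right)=\left(\frac z{2\pi}\right)^{\frac k2}e^{\frac Az}D(z)+O\left(t^{L-2}e^{\frac At}\right).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:coeff} and \eqref{eq:eta}, the difference between $F(e^{-z})$ and the main term is
\[
\left(\frac z{2\pi}\right)^{\frac k2}e^{\frac Az}\Big(H(z)\left(P(q_1)^k-1\right)+H(z)-D(z)\Big).
\]
The definition of $\vartheta_m$ gives $|H(z)|\leq1+2\sum_{j\geq0}e^{-jt}\ll t^{-1}$. Hence, by Lemmas \ref{lem:theta} and \ref{lem:eta}, the difference is
\[
\ll t^{-2}e^{\psi(u)},\qquad\text{where}\quad\psi(u):=Au+\frac k{24u}-L\log u .
\]
Each summand of $\psi$ is convex on $(0,\infty)$, and $u$ lies between $t/(t^2+\pi^2)$ and $1/t$. So $e^{\psi(u)}$ is at most the larger of the two endpoint values
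\[
\left(\frac{t^2+\pi^2}t\right)^Le^{\frac A{4t}+\frac{kt}{24}}
\qquad\text{and}\qquad
t^Le^{\frac At+\frac{kt}{24}} .
\]
Both are $O(t^Le^{A/t})$, because $t\leq1$ and $t^{-2L}\ll e^{3A/(4t)}$.
\end{proof}

\begin{remark}
The term $k/(24u)$ in $\psi$ reflects the true growth of $P^k$ at $q=-1$. Indeed, the identity $P(-q)=P(q^2)^3/(P(q)P(q^4))$ shows that $\log P(-e^{-t})\sim\pi^2/(24t)$. In particular, the estimate $P(e^{-z})\ll e^{\pi^2u/6}$, used on the minor arc in Section 3.2 of the arXiv version of \cite{BM}, fails near $q=-1$. That step can be repaired with the bound for $P$ in \cite[Section 3.2]{BD}.
\end{remark}

\subsection{The integral along the whole circle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\geq A$, and choose
\[
L:=N+k+4,\qquad t:=\sqrt{\frac An}\leq1,\qquad\text{so that}\quad nt=\frac At=\sqrt{An}.
\]
Cauchy's formula on $|q|=e^{-t}$ and Proposition \ref{prop:uniform} give
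\begin{align*}
a_{m,k}(n)&=\frac1{2\pi i}\int_{t-\pi i}^{t+\pi i}F\left(e^{-z}\right)e^{nz}\,dz\\
&=(2\pi)^{-\frac k2}\sum_{1\leq\ell<L}\frac{d_{m,k}(\ell)}{2\pi i}
\int_{t-\pi i}^{t+\pi i}z^{\ell+\frac k2}e^{nz+\frac Az}\,dz
+O\left(t^{L-2}e^{2\sqrt{An}}\right).
\end{align*}
Complete the segment to a loop by adding the two rays $z=t-v\pm\pi i$, $v\geq0$. On these rays $\pi\leq|z|\leq4+v$, so each integral changes by
\[
\ll e^{nt}\int_0^\infty(4+v)^{\ell+\frac k2}e^{-v}\,dv\ll e^{\sqrt{An}},
\]
which the error term absorbs. Formula \eqref{eq:loop}, with $w=nz$ and $X=An$, evaluates the loop integrals and yields
\[
a_{m,k}(n)=(2\pi)^{-\frac k2}\sum_{1\leq\ell<L}d_{m,k}(\ell)\,t^{1+\ell+\frac k2}\,
I_{-1-\ell-\frac k2}\left(2\sqrt{An}\right)+O\left(t^{N+k+2}e^{2\sqrt{An}}\right).
\]
By \eqref{eq:Ibound}, the terms with $\ell>N$ are $O\big(t^{N+2+k/2}e^{2\sqrt{An}}\big)$, and so is the error term. Substituting $t=\pi\sqrt{k/6}\;n^{-1/2}$ and $2\sqrt{An}=\pi\sqrt{2kn/3}$ gives the theorem.
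\end{proof}

\end{document}
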